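# Higher Secant Varieties of Segre–Veronese Varieties without Linear Factors

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

The theorem of Alexander and Hirschowitz [AH1] gives the dimension of every higher secant variety of a Veronese variety. For products of projective spaces no such classification is known.

We consider the Segre–Veronese embedding $V$ of $\mathbb P^{n_1}\times\dots\times\mathbb P^{n_t}$ by $\mathcal O(d_1,\dots,d_t)$, and we determine the dimensions of all its higher secant varieties whenever every $d_i\ge2$. There is no restriction on $t$, on the $n_i$, or on the number of points. This is the whole classification for the Segre–Veronese varieties which contain no line.

Catalisano, Geramita and Gimigliano [CGG] treated $\mathbb P^1\times\mathbb P^1$ and $(\mathbb P^1)^3$. Their results were extended to $\mathbb P^1\times\mathbb P^n$ in [BBC] and to $(\mathbb P^1)^t$ in [LP]. Non-defectivity is known when all degrees are at least 3 ([GO] for two factors, [ABGO] in general). It is also known when two factors of largest dimension have degree at least 3 and the others have degree at least 2 [Ba2]; that paper also treats many cases of bidegree $(d,2)$, $d\ge4$. For arbitrary degrees, [TC] confines the possible defects to an interval around the expected generic rank.

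The defective cases in our list were already known (see [CGG], [Ab], [Bo], [AB2]); we prove that there are no others. In particular we prove the conjecture of Abo and Brambilla [AB2, Conjecture 5.5] in all bidegrees $(d_1,d_2)$ with $d_1,d_2\ge2$, including $(2,2)$. We do not obtain a classification when some $d_i=1$.

Section 1 contains the statement (*Theorem 1.1*) and the degenerations we use. Section 2 collects facts on linear and quadratic factors. Sections 3 and 4 prove the theorem for two factors and for three or more. Section 5 gives the consequences for tensors.

The main tool is the differential Horace method [AH2], used as in [AB2] and [BBC]. It fails when the trace is very defective, or when too few points remain in the residual. In those cases we cut the set of monomials in other ways, or we move the points onto an elliptic curve. The finite checks in our argument involve only integer arithmetic.

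## 1. Preliminaries, the Cutting Method.

We work over $\mathbb C$. The symbol $(n_1,\dots,n_t;d_1,\dots,d_t)$ denotes $X=\prod\mathbb P^{n_i}$ together with $L=\mathcal O(d_1,\dots,d_t)$. Put
$$N=h^0(L),\qquad \nu=\dim X,\qquad D=\nu+1,\qquad Q_n=\tbinom{n+2}2,\qquad x_+=\max\{x,0\}.$$
The secant variety $V^s$ is the closure of the union of the spans of $s$ points of $V$. Its expected codimension is $(N-sD)_+$. By Terracini's Lemma its codimension is $\eta(s)$, the dimension of the space of sections singular at $s$ generic points.

A scheme is *independent* if it imposes independent conditions, and it *kills* a linear system if no nonzero section vanishes on it. Let $\alpha$ be the largest number of independent generic double points, $\beta$ the least number which kill, and $\sigma=N-\alpha D$. We use the same notation for other varieties and linear systems.

**Theorem 1.1:** *Let $t\ge2$ and $d_i\ge2$ for all $i$. Up to the order of the factors, $V^s$ has the expected dimension except in the following cases.*

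| $(n_1,\dots,n_t;d_1,\dots,d_t)$ | $s$ |
|---|---|
| $(1,n;2k,2)$, $n,k\ge1$ | $k(n+1)<s<(k+1)(n+1)$ |
| $(2,n;2,2)$, $n\ge2$ | $3n+1,\ 3n+2$ |
| $(3,3;2,2)$ | $14,\ 15$ |
| $(3,4;2,2)$ | $19$ |
| $(1,1,n;2,2,2)$, $1\le n\le3$ | $4n+3$ |

*In these cases $V^s$ is defective and has codimension $\binom{r-s+1}2$, where $L=2A$ and $r=h^0(A)$.*

The lower bound is classical. For $j<\nu$, let $\Gamma$ be cut out by $j$ generic sections of $A$. It is irreducible, and a dimension count shows that $r-j$ generic points of $\Gamma$ are generic in $X$. The quadrics in these $j$ sections are singular at the points, so $\eta(r-j)\ge\binom{j+1}2$.

We take from the literature that the list is complete in three cases:

- $t=2$ and one factor is a line [BBC];
- $t=2$ and $d_1,d_2\ge3$ [GO];
- all factors are lines [LP].

For $(1,1,1;2,2,2)$ this gives $\eta(6)=3$. That system consists of the quadrics in two sections, so $\eta(7)=1$. The codimensions in the first line of the table follow from Lemma 2.1(b).

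The remaining cases are proved by induction on $\sum(n_i+d_i)$. A generic double point kills any system of dimension at most 2. So, for non-defectivity, it suffices to treat the *critical* values of $s$, those with
$$-\nu\le sD-N\le\nu-2.\tag1$$
Outside the first line of the table, the theorem implies
$$\sigma\le D+2,\qquad D\beta\le N+3D-6.\tag2$$
In particular $c$ double points are then independent whenever $N-Dc\ge3$.

**Lemma 1.2:** *Given an irreducible family of linear functionals on $\Lambda$, with common kernel $\Lambda_0$, any $a$ generic members cut out a subspace of dimension $\max\{\dim\Lambda-a,\dim\Lambda_0\}$.*

*Proof:* Each new member lowers the dimension by one until $\Lambda_0$ is reached. ∎

The next lemma is a one-parameter toric degeneration, in the spirit of [Dr].

**Lemma 1.3:** *Let $E=\bigoplus z^jE_j$ be a space of functions $h=\sum z^jh_j$ on $\mathbb C^*\times H$. Put $h'=\sum_{j\le0}z^jh_j$ and $h''=h-h'$. Then $\eta(s'+s''+c)$ is at most the dimension of the space of those $h$ for which $h'$ is singular at $s'$ generic points, $h''$ is singular at $s''$ generic points, and*
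$$h_0(x)=h_1(x)=0,\qquad dh_0(x)+z\,dh_1(x)=0$$
*at $c$ generic "middle" points $(z,x)$. At a middle point one may also take $z=0$ or $z=\infty$.*

*Proof:* Multiply $h_j$ by $\tau^{|j-1/2|-1/2}$. Replace $z$ by $\tau z$ at the first $s'$ points and by $z/\tau$ at the next $s''$. As $\tau\to0$, the leading term of $h$ at the three kinds of points is $h'$, $h''$ and $h_0+zh_1$. Now use semicontinuity of rank. ∎

Let $H\subset X$ be a smooth irreducible divisor. An *$H$-double point* is a double point of $H$; it has length $\nu$.

**Lemma 1.4** (differential Horace, [AH2])**:** *Take a scheme $Z\subset H$, $a$ double points of $X$ generic on $H$, and $\varepsilon+b$ generic double points of $X$. The dimension of the system they define is at most the sum of the dimensions of:*

- *the trace: sections of $L|_H$ vanishing on $Z$, on $a$ generic $H$-double points and on $\varepsilon$ generic simple points;*
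- *the residual: sections of $L-H$ vanishing on $a$ generic simple points of $H$, on $\varepsilon$ generic $H$-double points and on $b$ generic double points of $X$.*

*Proof:* For $\varepsilon=0$ this is the restriction sequence. We use $\varepsilon>0$ only when $H=\{z=0\}$ comes from a hyperplane of one factor. In that case use the degeneration of Lemma 1.3, with $\varepsilon$ middle points at $z=\infty$. It does not affect the conditions imposed by $Z$ and by the $a$ points. ∎

**Proposition 1.5:** *Put $R=h^0(L-H)$. Assume that*

(A) *$b$ generic double points and $\varepsilon$ generic $H$-double points are independent for $L-H$;*

(B) *$b$ generic double points kill $L-2H$.*

*Then, even if $a$ of the points lie on $H$,*
$$\eta(a+\varepsilon+b)\le(\eta_H(a)-\varepsilon)_++(R-Db-\nu\varepsilon-a)_+.\tag3$$

*Proof:* Use Lemma 1.4, and apply Lemma 1.2 to the $a$ simple points of the residual. By (B), $\Lambda_0=0$. ∎

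For a critical $s$, the *standard choice* is $a=\alpha(H)$, $\varepsilon=\sigma(H)$, $b=s-a-\varepsilon$. With it, (3) gives $\eta(s)=(N-sD)_+$. Put $c=b+\varepsilon$. By (1),
$$R-Dc=a-\varepsilon-(sD-N)\ge a-\varepsilon-\nu+2.\tag4$$
Also $Db\ge R-a-\nu\varepsilon-\nu$. Hence $b\ge0$ and (B) both follow from
$$R-a-\nu\varepsilon\ge D\,\beta(L-2H).\tag5$$
If $H$ is non-defective, then $\varepsilon\le\nu-1$. We use the standard choice unless we say otherwise.

Usually $X=\mathbb P^m\times Y$ and $H=\mathbb P^{m-1}\times Y$. We then write $X_e$ and $H_e$ for these varieties with degree $e$ on the first factor, and put
$$g=\dim Y,\qquad M=h^0(L_Y),\qquad N_e=N(H_e)=\tbinom{m+e-1}eM.$$

**Remark 1.6:** If $\varepsilon>m$, the $\varepsilon$ points in (A) are not generic in $X$. Suppose, however, that $X_{d-1}$ was proved non-defective by the standard choice on the same $H$, that $H_d$ is non-defective, and that $\alpha(H_{d-1})\ge2\nu-3$. Then (A) holds for $X_d$. Indeed $Dc\le R$ by (4), and Proposition 1.5 allows $\alpha(H_{d-1})\ge\varepsilon$ of the points to lie on $H$.

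## 2. On Linear and Quadratic Factors.

Let $W_n$ be the space of quadrics on $\mathbb P^n$, and let $e_i$ be the coordinate points. A section $\sum h_{ij}(x)y_iy_j$ is singular at $(x,e_i)$ if and only if $h_{ii}$ is singular at $x$ and $h_{ij}(x)=0$ for all $j$.

**Lemma 2.1:**

(a) *Let $C$ be a rational curve with a line bundle of degree $2e-1$, or an elliptic curve with one of degree $2e$. On $C\times\mathbb P^n$, with degree 2 on $\mathbb P^n$, we have $\alpha=\beta=e(n+1)$ and $\sigma=0$.*

(b) *On $(1,n;2k,2)$, with $k\ge0$ and $0\le j\le n+1$, we have $\eta((k+1)(n+1)-j)\le\binom{j+1}2$.*

(c) *On $(m,n;1,2)$, with $m\ge1$, any $n+1$ generic double points are independent.*

*Proof:* (a) Put $e$ generic points over each $e_i$. Then all $h_{ij}$ vanish, and $N=2eQ_n=e(n+1)D$.

(b) Put $k$ points over $j$ of the $e_i$ and $k+1$ over the others. Only $\binom{j+1}2$ coefficients survive, each unique up to a scalar.

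(c) Put one point over each $e_i$. ∎

A *fiber* of $Y\times\mathbb P^n$ is a subvariety $Y\times\{y\}$. Let $S\subset W_2$ be the space of conics through a fixed point $o$. The following two-step induction follows [BO] and [AB1].

**Lemma 2.2:** *Let $U$ be a linear system of odd dimension $M$ on a surface, with two-dimensional image. Suppose that $M$ generic double points kill $U\otimes S$. If $2p\le n$, then $Mp$ generic double points and $Q_n-p(n+3)$ generic fibers are independent on $U\otimes W_n$ and kill it. The hypothesis holds for the linear forms on $\mathbb P^2$.*

*Proof:* We first show:

$(*)$ *If $G(x,y,w)$ belongs to $U$ in $x$, is bilinear in $y,w\in\mathbb C^2$, and satisfies $M$ generic conditions $G(x_i,\cdot,w_i)=0$ and $M$ generic conditions $G(x'_j,y_j,\cdot)=0$, then $G=0$.*

Two conditions of the same kind at the same $x$ give $G(x,\cdot,\cdot)=0$. Using $M-3$ conditions of each kind in this way, we reduce to the linear forms on $\mathbb P^2$. Take the three points $x_i$ to be the coordinate points, with coordinates $\xi_i$. Then $G=\sum\xi_i\lambda_i(y)\mu_i(w)$ with $\mu_i(w_i)=0$. Scale so that $\sum\mu_i=0$ and $\sum y_j=0$. The other conditions say that $\xi_i(x'_j)\lambda_i(y_j)=c_j$ does not depend on $i$. Hence $\sum_jc_j/\xi_i(x'_j)=0$ for all $i$. This matrix is generic, so all $c_j=0$ and $G=0$.

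The number of conditions in the lemma is $MQ_n$, so it suffices to prove that they kill. The case $p=0$ is clear. Otherwise use coordinates $y_0,\dots,y_{n-2}$ and $w\in\mathbb C^2$. Put all but $M$ double points and all but $n-2p$ fibers in $\{w=0\}$. By induction a section vanishes there, so it is
$$\textstyle\sum y_lg_l(x,w)+q(x,w),$$
with $g_l$ linear and $q$ quadratic in $w$. It is enough to kill these sections by some special position of the same data.

Move the $M$ other points into $y_1=\dots=y_{n-2}=0$. By hypothesis $g_0=q=0$, and each remaining $g_l$ vanishes at the $M$ points $(x_i,w_i)$. Divide $1,\dots,n-2$ into $p-1$ pairs and $n-2p$ single indices.

- For a single index $l$, put a fiber in the span of $e_l$ and the $w$-plane. Then $g_l$ is the product of an element of $U$ and a fixed linear form in $w$, and the $M$ points force $g_l=0$.
- For a pair, put $M$ of the points of $\{w=0\}$ over the corresponding line, and apply $(*)$.

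Finally, on $(2,2;1,2)$ the forms singular at three points $(x_i,e_i)$ are $\sum_{i<j}c_{ij}\ell_{ij}(x)y_iy_j$, where $\ell_{ij}$ is the line through $x_i$ and $x_j$. A generic fiber kills them. ∎

**Lemma 2.3:** *On $(1,n;1,2)$, $b\ne1$ generic double points and $f$ generic fibers are independent if $(n+2)b+2f\le2Q_n$.*

*Proof:* Put the points over $e_1,\dots,e_b$, and call the other coordinates $z$. The remaining sections are $\sum\mu_i(x)y_i\ell_i(z)+q(x,z)$, with fixed linear forms $\mu_i$. Specialize the $\mu_i$ alternately to $x_0$ and $x_1$, leaving $\mu_1,\mu_2,\mu_3$ generic if $b$ is odd.

Apart from these three terms, the system is $x_0E_0\oplus x_1E_1$ with $\dim E_0=\dim E_1$. It is killed by $\dim E_0$ fibers, which for odd $b$ we take in $y_1=y_2=y_3=0$. For the three remaining terms, group the $z$-coordinates in pairs. By $(*)$, three fibers kill the six coefficients belonging to a pair. If one coordinate is left, one more fiber imposes two conditions. ∎

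The next lemma uses the splitting of [AOP]; for (a) see also [ABGO].

**Lemma 2.4:** *Consider $X_1=\mathbb P^m\times Y$, and put $k=m+1$.*

(a) *Let $p\le\alpha(Y)$. If $c\le kp$ and $pg+c\le M$, then $c$ double points are independent, even with $\min\{c,mp\}$ of them on $H$. If $pD\ge M$, then $\beta(X_1)\le kp$. In particular, for $X_2$, condition* (A) *follows from* (B), *$\lfloor M/D\rfloor\le\alpha(Y)$ and $kM-Dc\ge m\nu$.*

(b) *Let $Y=(g;2)$ with $g\ge2$, let $k\ge3$, and put $q=M-c$. Then $c$ double points are independent if $c\le g+1$, or if $q\ge g$ and*
$$c\le\begin{cases}\frac k2\lfloor2q/g\rfloor&k\text{ even},\\[2pt] \frac{k-3}2\lfloor2q/g\rfloor+3\lfloor q/g\rfloor&k\text{ odd}.\end{cases}\tag6$$
*For $k\ge4$, all but $g+1$ of them may lie on $H$. Inequality* (6) *holds if $kM-Dc\ge\lambda$, where $\lambda=(k-2)(g-1)/2$ for even $k$ and $\lambda=(k+1)(g-1)/2$ for odd $k$. Moreover $\beta(X_1)\le\min\{M,\lceil k/2\rceil(g+1)\}$.*

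*Proof:* Split the $k$ linear coordinates into blocks, and put each point in the coordinate subspace of one block. It imposes a double point on that block, and vanishing along a fiber on each other block.

(a) Use blocks of size one, filling those in $H$ first. Each receives at most $p$ double points of $Y$, and $c$ points in all. For the last assertion take $p=\lfloor M/D\rfloor$. The inequality gives $c\le kp$, and $b\ge\beta(Y)\ge p$ gives $\varepsilon\le mp$.

(b) By Lemma 2.1(c) we may assume $c\ge g+2$. Then $2\le\lfloor2q/g\rfloor\le g$ and $\lfloor q/g\rfloor\le g/2$. Use blocks of size two, and one of size three if $k$ is odd. By Lemmas 2.3 and 2.2 they accept $\lfloor2q/g\rfloor$ and $3\lfloor q/g\rfloor$ points respectively. Fewer are allowed, since the conditions of a double point include those of its fiber. For $k\ge4$, let the block not contained in $H$ have size two.

The assertion on $\lambda$ follows from $kM-Dc=kq-gc$, because each rounding loses at most $(g-1)/g$. Finally, $M$ fibers kill $X_1$, and $g+1$ double points kill a block of size at most two. ∎

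The identity $kM-Dc=kq-gc$ also shows that $q\ge g$ is automatic when $c\ge k$ and $kM\ge Dc$.

**Lemma 2.5:** *We have $\eta(24)=0$ on $(3,5;2,2)$, $\eta(18)=0$ on $(1,2,2;2,2,2)$, and $\eta(25)=0$ on $(4,4;2,2)$.*

*Proof:* Write $X=Y\times\mathbb P^n$, with $\mathbb P^n$ the last factor. Choose an elliptic normal curve $C\subset Y$ of degree $e=4,6,5$ respectively, with respect to $L_Y/2$. In $\mathbb P^1\times\mathbb P^2$ such a curve is given by two different line bundles of degree 3. Put the $e(n+1)$ points on $C\times\mathbb P^n$. By Lemma 2.1(a), a section singular at them lies in $I\otimes W_n$, where $I=H^0(\mathcal I_C\otimes L_Y)$. It remains to kill this space by some choice of the points on $C\times\mathbb P^n$.

In the first case one double point on $C$ kills $I$. Use one over each of $21$ generic points of $\mathbb P^5$.

In the second case three generic points of $C$ lie in the open orbit of triples of $Y$. By Lemma 2.1(b), the forms singular there are the quadrics in the three $(1,1)$-forms through them. These forms map $C$ onto a plane cubic, so the three double points kill $I$. Use three over each of $6$ generic points of $\mathbb P^2$.

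In the third case $\dim I=5$. Since $I$ cuts out $C$, its members singular at $x\in C$ form a 2-dimensional subspace $K_x$. Five generic lines of $\mathbb P^4$ lie on no quadric [HH]. So it suffices to kill $I\otimes W_1$ by five points $(x_i,t_i)$. Write $K_i=K_{x_i}$. The values of a quadratic polynomial in $t$, multiplied by suitable nonzero constants, give $k_i\in K_i$ with $\sum k_i\otimes(1,t_i)=0$. We show that these equations force all $k_i=0$, and for this we may take $t=(0,0,\infty,\infty,1)$.

The Heisenberg group of $C$ acts irreducibly on $I$. Hence two generic $K_x$ are independent; otherwise all of them would share a vector or lie in a 3-space. For the same reason, the generic hyperplanes $K_1+K_2$ have no common nonzero vector. Thus $K_5\cap(K_1+K_2)\cap(K_3+K_4)=0$, as required. ∎

In the last two cases $sD=N$, so those varieties are non-defective.

## 3. On Segre–Veronese Varieties with Two Factors.

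**Proposition 3.1:** *Theorem 1.1 holds for $(2,n;2,2)$, $n\ge2$, and for $(3,n;2,2)$, $n\ge3$.*

*Proof:* On $(2,n;2,2)$ use (3) with $H=\mathbb P^2\times\mathbb P^{n-1}$ and $(a,\varepsilon,b)=(3n-3,0,3)$. Lemma 2.1(c) gives (A), and three double points kill the conics. Starting from $n=0$, we get $\eta(3n)=6$, the expected value.

Fix generic $(1,1)$-forms $f_1,f_2,f_3$ on $\mathbb P^2\times\mathbb P^n$, with zero locus $\Gamma$. The sections singular at $3n$ generic points of $\Gamma$ are then exactly the quadrics in the $f_i$. Further double points leave dimensions $3,1,0$. This proves the first assertion.

Now let $X=(3,n;2,2)$ and $H=\{x_0=0\}$. Put $3n$ points on $\Gamma\subset H$, and leave $b=s-3n$ points generic. Let $\Lambda$ be the space of sections whose restriction to $H$ is a quadric in the $f_i$. It does not depend on the $3n$ points. On $\Lambda$ they impose only the conditions $\partial h/\partial x_0=0$, so Lemma 1.2 applies.

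By the Koszul complex, the $(1,2)$-forms on $H$ vanishing on $\Gamma$ are the $\sum f_i\ell_i(y)$. So the common kernel consists of quadrics in the $n+4$ forms $f_i$ and $x_0y_j$. These forms define a dominant map to $\mathbb P^{n+3}$. Therefore, if $b$ double points are independent on $(3,n;1,2)$,
$$\eta(s)\le\max\Big\{N-sD,\ \tbinom{(4n+4-s)_++1}2\Big\}.$$
By (6) they are independent for $b\le2n-2$, and for $(n,b)=(3,5),(4,7)$. We have $N/D=5n-5+30/(n+4)$.

- For $n\ge6$, the critical values satisfy $4n+4\le s\le5n-2$, and we are done.
- For $n=5$ we get $\eta(23)=3$, and Lemma 2.5 gives $\eta(24)=0$.
- For $n=4$ we get $\eta(18)=6$ and $\eta(19)=1$.
- For $n=3$ we get $\eta(13)=9$ and $\eta(14)=3$. The last system consists of the quadrics in two forms, so $\eta(15)=1$ and $\eta(16)=0$. ∎

**Lemma 3.2:** *The varieties $(5,9;2,2)$ and $(5,5;2,2)$ are non-defective.*

*Proof:* The only critical values are $77$ and $40$, with expected $\eta=0$ and $\eta=1$. Split $x=(x',x'')$ into two triples. Write $h=h'+h^\circ+h''$, the terms having degrees $(2,0),(1,1),(0,2)$ in $(x',x'')$. A double point degenerates to each of the following sets of conditions.

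- (I) $h'$ is singular at $(x',y)$, and $h^\circ(x',\cdot,y)=0$. Take $x''=0$.
- (II) $h'+h^\circ$ is singular at $(x',x'',y)$. Multiply $h'$, $h''$ and $x''$ by $\tau\to0$.
- (III) $h'(x',y)=0$, and $h^\circ$ is singular at $(x',x'',y)$. Let $x''\to\infty$ in (II).

Exchanging the triples gives types (I′) and (III′). All these degenerations can be made at once.

Write $h^\circ=\sum_{l=1}^3x''_lh_l$, with $h_l$ a section on $(2,n;1,2)$. Type (I) imposes a simple point on each $h_l$. With $x''=e_l$, type (I′) imposes a fiber on $h_l$. Types (III) and (III′) then impose a double point on $h_l$ and simple points on the other two. Let $b_l$ and $\varphi_l$ be the numbers of double points and fibers given to $h_l$.

For $n=9$ use $27,26,6,18$ points of types (I), (I′), (III), (III′). By Proposition 3.1, $h'=h''=0$. Take $(b_l,\varphi_l)=(9,5),(9,5),(6,16)$, which are independent by Lemma 2.2. With the $51-b_l$ generic simple points, each $h_l$ receives $165=3Q_9$ conditions. So $h=0$.

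For $n=5$ use $15,15,3,6$ points of these types and one of type (II). Take the points of type (I) generic on $\Gamma$. Then $h''=0$, and $h'$ is a quadric in the $f_i$. If $h^\circ=0$, this quadric is singular at one generic point and vanishes at three more, so it is zero. It thus suffices to bound the space of the $h^\circ$.

Take $x''=e_1$ at the point of type (II). There all $h_l$ vanish. Also $dh'$, and hence $dh_1$, vanishes on the 5-dimensional tangent space to the fiber of $(f_1:f_2:f_3)$. So $h_1$ receives six of the conditions of a double point. Take $(b_l,\varphi_l)=(3,4),(2,8),(4,3)$. By Lemma 2.2, before the points of $\Gamma$ are imposed, the $h_l$ range in spaces of dimensions $15,15,16$. No nonzero member vanishes on $\Gamma$, since six generic fibers kill the forms $\sum f_i\ell_i(y)$. Lemma 1.2 now gives $\eta(40)\le1$. ∎

**Proposition 3.3:** *The variety $(m,n;2,2)$ is non-defective for $4\le m\le n$.*

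*Proof:* By Lemmas 2.5 and 3.2 we may omit $(4,4)$, $(5,5)$ and $(5,9)$. Take $H=\mathbb P^{m-1}\times\mathbb P^n$, which is non-defective. Thus $a=\lfloor Q_{m-1}Q_n/\nu\rfloor$, and (B) means $b\ge n+1$. Given (B), we obtain (A) from Lemma 2.4(b) as follows.

For $m\ge5$, by (4) it suffices that $Q_{m-1}Q_n/\nu\ge2\nu-3+\lambda$. For $m=5,6$ this reads $15Q_n\ge(n+5)(4n+5)$ and $21Q_n\ge(n+6)(6n+5)$, both true. For $m\ge7$ the left side exceeds $m(m+1)n/8\ge4n+\lambda$.

For $m=4$ we have
$$c\le\Big\lceil\frac{5n}2-10+\frac{90}{n+5}\Big\rceil-\Big\lfloor\frac{30}{n+4}\Big\rfloor.$$
Inequality (6) allows $c=(5n-10)/2$ for even $n$ and $c=(5n-13)/2$ for odd $n$. This covers $n\ge14$. For $n=6,9,10,11,13$ the bound on $c$ is $11,17,19,22,27$, and the right side of (6) is then $11,20,21,25,30$. The other values of $n$ are treated below.

We turn to (B). Inequality (5) follows from
$$(m+1)Q_n\Big(1-\frac m{2\nu}\Big)\ge\nu(\nu-1)+(\nu+1)(n+1).$$
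After division by $Q_n$, the left side increases with $n$ and the right side decreases. The inequality holds at $(4,22)$, $(5,16)$, $(6,14)$, $(7,13)$, at $(m,12)$ for $8\le m\le11$, and at $(m,m)$ for $m\ge12$. For the remaining pairs, here are the values of $b$ for $s=\lfloor N/D\rfloor$. Those less than $n+1$ are in brackets.

| $m$ | $n$ | $b$ |
|---|---|---|
| 4 | 5–21 | [5], 10, [5], [8], 12, 17, 21, [10], [13], 16, 20, 23, 26, 29, 33, 36, 39 |
| 5 | 5–15 | [4], 9, 13, [4], [6], 20, 21, 21, 20, 18, 34 |
| 6 | 6–13 | 11, 12, 10, 19, 12, 19, 25, 30 |
| 7 | 7–12 | 14, 17, 16, 12, 20, 27 |
| 8 | 8–11 | 14, 13, 24, 13 |
| 9 | 9–11 | 13, 19, 19 |
| 10 | 10–11 | 16, 24 |
| 11 | 11 | 30 |

For $(4,13)$, use $(a,\varepsilon,b)=(61,4,22)$ and $(61,13,14)$ in (3). This gives $\eta(87)=9$ and $\eta(88)=0$, as expected.

For $(4,5),(4,7),(4,8),(4,12),(5,8)$, use $H=\mathbb P^m\times\mathbb P^{n-1}$ instead. Then $(a,\varepsilon)=(25,0),(38,2),(45,0),(73,2),(58,2)$. In each case $b\ge m+1$ and $c\le2m$. So (B) holds, and (6) gives (A). ∎

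**Proposition 3.4:** *The variety $(m,n;d,2)$ is non-defective for $m,n\ge2$ and $d\ge3$.*

*Proof:* Here $M=Q_n\ge2(n+1)$.

*Case $m=2$.* Take $H=C\times\mathbb P^n$, where $C$ is a line for odd $d$ and a smooth cubic for even $d$. By Lemma 2.1(a), $\varepsilon=0$, and $a=(d+1)(n+1)/2$ or $a=3d(n+1)/2$ respectively. By (4), $R-Dc\ge a-n\ge3$. So (A) follows from (2), or from Lemma 2.4(b) when $d=4$. We check (5).

- For $d=3$: $R-a=(n+1)(3n+4)$ and $\beta(L-2H)\le2(n+1)$.
- For $d=4$: $R-a=3M-6(n+1)\ge0$, and $L-2H$ has no sections.
- For $d=6$: $R-a=(n+1)(5n+1)$ and $\beta(L-2H)=n+1$.
- Otherwise $R-h^0(L-2H)$ is $dM$ for odd $d$ and $3(d-3)M$ for even $d$. It is at least $a+3D-6$, and (2) applies.

*Case $m\ge3$.* Take $H=\mathbb P^{m-1}\times\mathbb P^n$, which is non-defective. The ratio $N_3/\nu^2$ increases with $m$ and $n$. It is $12/5$ at $(3,2)$, $25/9$ at $(3,3)$, and at least 3 elsewhere.

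For $d\ge4$, Remark 1.6 gives (A). Also $a\le\frac3{10}N_{d-1}$ and $\frac7{10}N_{d-1}\ge\nu^2+2\nu-3$, which by (2) gives (5).

Let $d=3$. Inequality (5) follows from
$$Q_mM\Big(1-\frac m{3\nu}\Big)-\nu(\nu-1)\ge D\beta(X_1).$$
For $n=2,3$ use $\beta(X_1)\le M$. The difference of the two sides is at least $m^2-m-14$, respectively $(7m^2-5m-108)/3$, so it is positive for $m\ge5$. For $n\ge4$ use $\beta(X_1)\le\lceil(m+1)/2\rceil(n+1)$. After division by $M$ the difference increases with $n$. It is positive at $(3,4)$, at $(4,5)$, and at $(m,4)$ for $m\ge5$.

This leaves $(3,2),(4,2),(3,3),(4,3),(4,4)$. There the left side of (5) is $48,70,60,94,156$, and the right side is at most $36,42,56,80,135$.

It remains to prove (A) for $d=3$. Put $k=m+1$, $a'=\alpha(H_2)$ and $b'=\lfloor(kM-a')/D\rfloor$. We claim that $a'\ge\nu-1$ and that Proposition 1.5 applies to $X_2$ with $(a',0,b')$.

For $n=2$ we have $a'=3m-3$ and $b'=3$, and the claim is clear. Let $n\ge3$. Since $a'\le kmM/(2\nu)$, we get $b'\ge n+1$ from
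$$k(n+2)(m+2n)-4\nu(\nu+1)=(n-2)m(m+2n+1)-2n^2\ge0.$$
Next, $a'\ge\lambda+m\ge\nu-1$. For $m=3$ this holds because $a'=3n$. For $m\ge4$ it holds because $a'>kmM/(2\nu)-2\ge3m(n+1)/4-2$. Finally $q=M-b'\ge n$. This is automatic for $m\le n$, and for $m>n$ it follows from $kq\ge nb'+a'>kM/4\ge k(n-1)$. Lemma 2.4(b) now proves the claim.

So $a'+b'$ double points, $a'\ge\varepsilon$ of them on $H$, are independent on $X_2$. They leave dimension at most $\sigma(H_2)+\nu$. Thus (A) holds if $R-Dc\ge\sigma(H_2)$. When $a\ge3\nu$ this follows from (2) and (4). For $(3,2)$ and $(3,3)$ we have $(a,\varepsilon)=(12,0),(16,4)$ and $\sigma(H_2)=6$, and (4) again suffices. ∎

Together with [BBC] and [GO], this proves Theorem 1.1 for $t=2$.

## 4. On Segre–Veronese Varieties with Three or More Factors.

We begin with the cases where removing a factor $\mathbb P^1$ leaves a trace which is too defective.

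**Proposition 4.1:** *Theorem 1.1 holds for $(1,1,n;2,2,2)$, $n\ge2$.*

*Proof:* Write $h=\sum_{0\le i,j\le2}h_{ij}(y)u^iv^j$. Let $U$ be spanned by the seven monomials other than $1$ and $u$. Let $\theta_n(c)$ be the dimension left in $U\otimes W_n$ by $c$ generic double points.

Put $n+1$ points at $(\tau^2u_i,0,y_i)$. Multiply $h_{00}$ by $\tau^3$ and $h_{10}$ by $\tau$, and let $\tau\to0$. By Lemma 2.1(a) these points kill $h_{00}+uh_{10}$. They also impose $h_{01}(y_i)=0$. The other $c=s-n-1$ points become generic double points for $U\otimes W_n$. The six monomials of $U$ other than $v$ are $u^2v^2$ times the monomials of degree at most 2 in $1/u,1/v$. So Lemma 1.2 and Proposition 3.1 give, for $s\ge4n+1$,
$$\eta(s)\le\max\Big\{\theta_n(s-n-1)-n-1,\ \tbinom{(4n+4-s)_++1}2\Big\}.\tag7$$

*Claim: seven generic double points kill $U\otimes S$.*

Put $u=z$, $v=w/z$, and cut $U$ by Lemma 1.3 into
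$$U'=\langle v,v^2,uv^2\rangle,\qquad U''=\langle uv,u^2,u^2v,u^2v^2\rangle.$$
Take $s'=2$, $s''=3$, and two middle points, with $z=0$ and $z=\infty$. Each side then also receives an $H$-double point and a simple point of $H$.

The space $U'$ consists of the linear forms on a plane, in which $H$ is a line. Three double points are independent on $U'\otimes S$ by Lemma 2.4(a), and two kill $S$. So $h'=0$ by Lemma 1.2.

After division by $u^2v^2$, the other side is $h''=q(\xi,y)+\zeta p(y)$, where $\xi=1/v$, $\zeta=1/(uv)$ and $H=\{\xi=0\}$. Send the simple point to $\zeta=\infty$. Then $p\in S$ vanishes at five generic points, so $p=0$. In suitable coordinates, the three double points make $q$ a quadric in the forms $(\xi-\xi_i)y_i$. This conic contains the line which is the image of $\mathbb P^1\times\{o\}$. The $H$-double point makes it singular at a generic point of the plane. So $q=0$, and the Claim is proved.

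For even $n$, Lemma 2.2 now shows that $7n/2$ points are independent, with $\theta_n(7n/2)=7$. Next apply (3) along $\mathbb P^{n-1}\subset\mathbb P^n$ with $b=3$, where $\varepsilon=0$ and $n\ge2$, or $\varepsilon=1$ and $n\ge3$. Lemma 2.4(a) with $p=1$ gives (A). Three double points leave on $(1,1;2,2)$ only the square of a generic $(1,1)$-form, which is not in $U$; this gives (B). Hence
$$\theta_n(a+\varepsilon+3)\le(\theta_{n-1}(a)-\varepsilon)_++(4n-2-(n+2)\varepsilon-a)_+.\tag8$$
For odd $n$ take $a=7(n-1)/2$. We find that $(7n-1)/2$ points are independent, and that $\theta_n((7n+1)/2)\le6$.

So the first term of (7) equals $N-sD$ for $s\le(9n+2)/2$. For odd $n\ge5$ and $s=(9n+3)/2$ it is at most zero. Since $N/D=9n/2+9/(n+3)$, this covers all critical values for $n\ge4$. For these values the second term of (7) vanishes, except at $(n,s)=(4,19),(5,23)$, where it is $1\le N-sD$. So these varieties are non-defective. For $n=2,3$ we get the expected values $\eta(10)=4$ and $\eta(14)=6$.

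Finally, $\theta_1(5)\le1$. Indeed, two double points are independent on $U$, by the cut above. Lemma 1.4 with $(a,\varepsilon,b)=(2,1,2)$ then kills the trace. Put the last two points on another fiber of $\mathbb P^1$. The two residual copies of $U$ receive $7$ and $6$ independent conditions. Now (8) gives $\theta_2(8)\le2$ and $\theta_3(11)\le4$. By (7), $\eta(4n+3)=1$ for $n=2,3$. ∎

**Proposition 4.2:** *The variety $(1,1,n;2k,2l,2)$ is non-defective for $n,k\ge2$ and $1\le l\le k$.*

*Proof: Case $l\ge2$.* Take $H=C\times\mathbb P^n$, with $C$ a smooth curve of type $(2,2)$. Then $a=2(k+l)(n+1)$ and $\varepsilon=0$, and (A) follows from (2) and (4).

For $l=2$, Lemma 2.1(b) gives $\beta(L-2H)\le(k-1)(n+1)$. So (5) follows from $(2k-\frac12)n+k-4\ge0$. For $l\ge3$, it follows from (2) and $4(k+l-2)Q_n\ge a+3D-6$.

*Case $l=1$, $n=2$.* Take a line in $\mathbb P^2$. Here $Y=(1,1;2k,2)$ has $\alpha(Y)=2k$ and $\beta(Y)=2k+2$. We have $4a+\varepsilon=18k+9$, with $\varepsilon=1$ for even $k$ and $\varepsilon=3$ for odd $k$. Inequality (5) reads $14k\ge13+15\varepsilon$, which fails only for $k=3$. In that case the only critical value is $25$, and we use $(a,\varepsilon,b)=(15,2,8)$. Always $R-Dc\ge8$, so Lemma 2.4(a) gives (A).

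*Case $l=1$, $n=3$, $k=2$.* Take a plane in $\mathbb P^3$. Then $(a,\varepsilon,b)=(18,0,7)$ and $\beta(Y)=6$, and Lemma 2.4(a) applies.

*The other cases with $l=1$.* Now $X'=(1,1,n;2k-2,2,2)$ is non-defective; denote its invariants by $\alpha',\sigma',\eta'$. Cut along the first factor by Lemma 1.3, so that $h'$ is a section on $X'$ and $h''$ is a section on $(1,1,n;1,2,2)$. Take $s'\in\{\alpha',\alpha'+1\}$, and let $\Lambda'$ be the space of those $h'$ which are singular at the $s'$ points.

Restriction of $\Lambda'$ to the fiber $H$ is injective, because $\alpha'$ double points kill $(1,1,n;2k-3,2,2)$. For $k\ge3$ this holds by induction, and for $k=2$ already $3(n+1)$ points suffice, by Lemma 2.1(a). Moreover $H$ is a generic fiber, and one generic double point kills $\Lambda'$. Hence $j=\min\{2,\dim\Lambda'\}$ generic $H$-double points kill $\Lambda'$, and their supports are independent on it.

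Let $n+3\le c\le2n$. Use $j$ middle points, $c-j$ generic points for $h''$, and $n+1$ further points for $h''$ on a fiber $\{v=0\}$ of the second factor. By Lemma 2.1(a) the last points force $h''=v\tilde h$. Here $\tilde h$ is a section on $(1,1,n;1,1,2)$ which vanishes at them.

On $(1,1,n;1,1,2)$, $2n$ double points, two of them on $H$, are independent; use Lemma 2.4(a) with $p=n$. So the $c$ points impose $cD$ independent conditions on the pairs $(h',\tilde h)$. Suppose such a pair has $\tilde h=0$ on $\{v=0\}$. Then the $c-j\ge n+1$ generic points force $\tilde h=0$, and the middle points force $h'=0$. Lemma 1.2 and the identity $6Q_n=3nD+6$ give
$$\eta(s'+n+1+c)\le\big(\eta'(s')+6-(c-2n+1)D\big)_+.$$
With $c=2n$ we get the expected value at $\alpha'+3n+1$, and zero at $\alpha'+3n+2$. The value $\alpha'+3n$ is critical only if $\sigma'+6<D$. Then $n\ge4$, and we take $c=2n-1$. ∎

**Lemma 4.3:** *The varieties $(1,2,2;d,2,2)$ for $d\ge2$, $(1,2,3;2,2,2)$ and $(1,3,3;2,2,2)$ are non-defective.*

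*Proof:* For the first family, Lemma 2.5 gives $d=2$. For $d\ge3$ take a line in one $\mathbb P^2$, so that $Y=(1,2;d,2)$. Then
$$5a+\varepsilon=18(d+1),\qquad \alpha(Y)=3\lfloor(d+1)/2\rfloor,\qquad \beta(Y)=3\lceil(d+1)/2\rceil.$$
Inequality (5) reads $12(d+1)-4\varepsilon\ge5\beta(Y)$. It holds for $d=3,4$, where $\varepsilon=2,0$, and for $d\ge5$. Since $sD=N$, we have $R-Dc=a-\varepsilon\ge10$, and Lemma 2.4(a) gives (A).

For the other two varieties take a plane in $\mathbb P^3$. On $(1,2,3;2,2,2)$ use $(a,\varepsilon,b)=(18,0,7),(18,0,8)$; here $\beta(Y)=6$. On $(1,3,3;2,2,2)$ use $(25,1,11),(26,0,12)$; here $\beta(Y)=8$. Lemma 2.4(a), with $p=2$ and $p=3$ respectively, gives (A), and (3) gives the expected values. ∎

When $H$ is non-defective, the next result also follows from a theorem of Ballico [Ba1]. We need defective $H$ as well.

**Proposition 4.4:** *Theorem 1.1 holds if $t\ge3$ and some factor is a line.*

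*Proof:* Write $X=\mathbb P^1\times H$, with degree $d$ on the line. By [LP] we may assume that $H$ is not a product of lines, so $\nu\ge4$. By 4.1–4.3, changing the chosen line if necessary, we may assume that $H$ is neither in the first line of the table nor $(2,2;2,2)$. In this proof $\alpha,\beta,\sigma$ refer to $H$, so $M=\nu\alpha+\sigma$. Put $\rho=\max\{\sigma,\nu-1\}$. We claim that
$$\alpha\ge\nu+\rho-3,\qquad M\ge\nu\rho+2\alpha,\qquad\alpha\ge\sigma+3,\tag9$$
and that, if $d=2$,
$$(\nu-2)(\alpha-\sigma)\ge D(\beta-\alpha).\tag{10}$$

For non-defective $H$ all four inequalities follow from $\alpha\ge2\nu-2$, that is, from $M\ge2g(g+1)$. If $H=\mathbb P^1\times\mathbb P^{g-1}$, one degree is at least 3, so $M\ge\min\{4Q_{g-1},3\binom{g+2}3\}$, which suffices. Otherwise $M\ge Q_2Q_{g-2}$, which suffices for $g\ge5$, and $M\ge54$ for $g=4$.

For defective $H$, the values of $(\nu,\alpha,\sigma,\beta)$ are
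$$(n+3,3n,6,3n+3)\ \ (n\ge3),\quad(7,13,9,16),\quad(8,18,6,20),\quad(5,10,4,12),\quad(6,14,6,16).$$
They all satisfy (9). Inequality (10) fails only for $H=(2,3;2,2)$ and $(3,3;2,2)$, and Lemma 4.3 covers these when $d=2$.

For $d=2$, (5) is (10). For $d\ge3$ we have $D\beta(X_{d-2})\le(d-1)M+2\nu$, by Lemma 2.4(a) or by induction. So (5) follows from $(\nu-1)(\alpha-\sigma)\ge2\nu$.

The scheme in (A) has length at most $R-\alpha+\nu-2\le R-\rho+1$. So (A) is a case of the following.

*Claim: let $e\ge1$. A generic union of $v\le\rho$ $H$-double points, $u\le\alpha$ simple points of $H$ and $b$ double points is independent on $X_e$, if its length is at most $(e+1)M-\rho+1$.*

We may take $b$ maximal. By (9), $\nu v+u\le M-\alpha$.

For $e\ge2$ put $x=\min\{\alpha,\lfloor(M-u)/\nu\rfloor\}\ge v$. Put $u'=x-v\le\alpha$ and $v'=M-u-\nu x\le\rho$. Maximality gives $b\ge u'+v'$. Apply Lemma 1.4 with $(a,\varepsilon)=(u',v')$. The trace is killed by exactly $M$ conditions, and the residual is a case of the Claim for $e-1$.

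For $e=1$, put $x-v$ of the double points on $H$ and the other $x'=b+v-x$ on a second fiber. The two copies of $H^0(L_H)$ receive schemes with $x$ and $x'$ double points, of lengths
$$\ell=\nu x+u+x',\qquad\ell'=\nu x'+x-v.$$
We need $x,x'\le\alpha$ and $\ell,\ell'\le M$. For $x=v$ we have $D\ell\le\nu(M-\alpha)+2M-\rho+1\le DM+1$, so $\ell\le M$. Take $x$ maximal subject to $x\le\alpha$, $x'\ge0$ and $\ell\le M$.

If $\ell\ge M-\nu+2$, then $\ell'\le M-\rho+\nu-1$, which gives both $\ell'\le M$ and $x'\le\alpha$. Otherwise either $x'=0$, or $x=\alpha$ and $x'\le\sigma$. Then $x'\le\rho\le\alpha$ and $\ell'\le\nu\rho+\alpha\le M$. ∎

**Proposition 4.5:** *If $t\ge3$ and all $n_i,d_i\ge2$, then $X$ is non-defective.*

*Proof:* Let $\mathbb P^m$ be a factor of least dimension, $d$ its degree, and $k=m+1$. By induction all $H_e$ with $2\le e\le d$ are non-defective. We have $\nu\ge3m$ and $M\ge Q_mQ_{\nu-2m}\ge\nu^2$. With (2) this gives $\lceil M/D\rceil\le\alpha(Y)$.

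Unless $Y=(2,2;2,2)$, we have
$$N_2=kmM/2\ge(m+2)\nu^2-3\nu.\tag{11}$$
For $m\ge3$ this follows from $M\ge\nu^2$. For $m=2$ it follows from $M\ge6Q_{\nu-4}$ if $\nu\ge7$, and from $M\ge60$ if $\nu=6$.

Let $d=2$. By (4) and (11), $R-Dc\ge m\nu$. So by Lemma 2.4(a) only (5) is needed. Since $a\le kM/6$, by (2) it suffices that
$$\Big(\frac{5k}6-\frac D{g+1}\Big)M\ge\nu^2+2\nu-3.$$
For $m\ge3$ the coefficient is at least $11/6$, and $M\ge\nu^2$. For $m=2$ it is at least $11/10$, and (11) applies. If $Y=(2,2;2,2)$, then $(a,\varepsilon)=(18,0)$, so $R-Dc\ge14$, and (5) reads $90\ge63$.

Let $d\ge3$. Remark 1.6 gives (A). We have $a\le\frac29N_{d-1}$. By Lemma 2.4(a) or by induction, $D\beta(X_{d-2})\le N(X_{d-2})+k\nu$. So (5) follows from $\frac79N_{d-1}\ge\nu(\nu+m)$, which holds because $N_2\ge3\nu^2$. ∎

This completes the proof of Theorem 1.1.

## 5. Partially Symmetric Tensors.

The points of $V$ are the rank one tensors in $\bigotimes S^{d_i}\mathbb C^{n_i+1}$, and $\beta$ is the rank of a generic tensor.

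**Corollary 5.1:** *Let $t\ge2$ and all $d_i\ge2$. The generic rank is $\lceil N/D\rceil$, except for the varieties listed in Theorem 1.1, where it is $\prod\binom{n_i+d_i/2}{n_i}$. For $s<\alpha$, a generic tensor of rank $s$ has a unique decomposition.*

*Proof:* The first assertion is read from the table. For the second we use [MM, Theorem 1.5]: a variety with non-degenerate Gauss map is $s$-identifiable if $s+1$ generic double points are independent. Our $V$ is smooth and not linear, so this applies. ∎

When a linear factor is present we obtain only the following extension of [ABGO, Theorem 1.2].

**Corollary 5.2:** *Let $V$ be as in Theorem 1.1, not of type $(1,n;2k,2)$, and let $m\ge1$. The $s$-th secant variety of the Segre product $\mathbb P^m\times V$ has the expected dimension if*
$$s\le(m+1)\Big\lfloor\frac N{D+m}\Big\rfloor\qquad\text{or}\qquad s\ge(m+1)\Big\lceil\frac N{D+m}\Big\rceil.$$

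*Proof:* Apply Lemma 2.4(a), taking for $p$ the floor or the ceiling. If $V$ is defective, then $\sigma\le\alpha$, so $p\le\alpha$. If $V$ is non-defective and $p>\alpha$, then $p$ double points already kill each block. ∎

At most $m$ values of $s$ are left undecided by this corollary.
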